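\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the averaging principle]{A short proof of the averaging principle for slow-fast SPDEs with H\"older continuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

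\begin{abstract}
We give a short, self-contained proof of the strong averaging principle of Sun, Xie and Xie for slow-fast stochastic partial differential equations with bounded H\"older drifts. Zvonkin's transformation and Khasminskii's partition of the time interval are both replaced by one elementary $L^2$ inequality. The argument also gives well-posedness and a better rate of convergence, which we illustrate by an example.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a separable Hilbert space and $\eps\in(0,1)$. We study the slow-fast system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
dX^\eps_t&=[AX^\eps_t+B(X^\eps_t,Y^\eps_t)]\,dt+\sqrt{Q_1}\,dW^1_t, & X^\eps_0&=x,\\
dY^\eps_t&=\frac1\eps[AY^\eps_t+F(X^\eps_t,Y^\eps_t)]\,dt+\frac1{\sqrt\eps}\sqrt{Q_2}\,dW^2_t, & Y^\eps_0&=y.
\end{aligned}
\right.
\end{equation}
Here $A$ generates a semigroup $S_t=e^{tA}$ on $H$, the drifts $B,F$ are bounded and H\"older continuous, and $Q_1,Q_2$ are bounded non-negative self-adjoint operators. The noises $W^1,W^2$ are independent cylindrical $(\F_t)$-Wiener processes on a filtered probability space satisfying the usual conditions.

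The averaging principle asserts that, as $\eps\to0$, the slow component approaches the solution $\bar X$ of an equation from which the fast variable has been integrated out. It goes back to Bogoliubov and Mitropolsky \cite{BM} for ordinary differential equations and to Khasminskii \cite{K} for diffusions. For stochastic reaction-diffusion equations, see Cerrai and Freidlin \cite{CF} and Cerrai \cite{C}. Irregular drifts in finite dimension are treated in \cite{V,RSX}.

For H\"older drifts in infinite dimension, pathwise uniqueness is due to Da Prato and Flandoli \cite{DF}, and the strong averaging principle for \eqref{sys} is due to Sun, Xie and Xie \cite{SXX}. The proof in \cite{SXX} takes well-posedness from \cite{DF}, solves an elliptic equation on $H$, applies Zvonkin's transformation through an approximate It\^o formula, and then discretizes the transformed equation in time. The same two techniques are used for stable noise in \cite{SXXZ}. Other approaches have different hypotheses. R\"ockner, Xie and Yang \cite{RXY} reach the optimal order by a Poisson equation, for coefficients that are twice differentiable in the slow variable. Cerrai and Zhu \cite{CZ} allow a much rougher $B$, take $F$ Lipschitz, and identify the limiting laws by compactness.

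Our aim is to prove the theorem of \cite{SXX} directly, under the same assumptions. We need no Kolmogorov or Poisson equation, no It\^o formula and no compactness argument. We do not use the uniqueness theorem of \cite{DF} either, since it follows from our main estimate. The outside facts we rely on are in textbooks: continuity of stochastic convolutions, well-posedness for Lipschitz drifts, the Cameron--Martin formula, and completeness of the Wasserstein space.

Several ideas are borrowed. Separating a centred part from a conditional mean on each dyadic scale is the mechanism of L\^e's stochastic sewing lemma \cite{Le}, and telescoping over time lags recalls McLeish's treatment of mixingales \cite{M}. Closing the estimate in a $1/2$-H\"older seminorm in time comes from Butkovsky, Dareiotis and Gerencs\'er \cite{BDG1,BDG2}. Hairer and Li \cite{HL} and Li and Sieber \cite{LS} applied sewing to averaging with fractional noise. The work closest to our Subsection \ref{sec:stab} is that of Anzeletti, Butkovsky, Gerencs\'er and Shaposhnikov \cite{ABGS}. They prove pathwise uniqueness in Hilbert spaces by sewing, for covariances that are powers of $-A$ and a wider range of H\"older exponents, and our Lemma \ref{smooth} follows their use of the Cameron--Martin formula with the regularization of \cite{LL}. Freezing the slow variable is Khasminskii's idea, and Lemmas \ref{incr}, \ref{comp} and \ref{erg} are standard estimates with counterparts in \cite{SXX}. What we add is the reduction of the whole theorem to two applications of the inequality \eqref{lag}, with no sewing lemma.

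Section \ref{sec:main} lists the assumptions, states the theorem and explains the idea. Section \ref{sec:proof} contains the proof, and Section \ref{sec:ex} an example. The letter $C$ stands for a constant that may vary between occurrences. It may depend on $T$, on the initial values and on the data in the assumptions. In estimates for $(X^\eps,Y^\eps)$ it does not depend on $\eps$.

\section{Notations and main results}\label{sec:main}

\subsection{Notations and assumptions}

We write $|\cdot|$ for the norm of $H$, $\|\cdot\|$ for the operator norm and $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm. For a map or a process, $\|\cdot\|_\infty$ is the supremum norm, and $\Lip$ is the Lipschitz constant. For a random variable, $\|\xi\|_2=(\E|\xi|^2)^{1/2}$ and $\E_u\xi=\E[\xi\,|\,\F_u]$. Conditional expectations that depend on a time parameter are taken jointly measurable. The assumptions are those of \cite{SXX}.

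\medskip\noindent\textbf{A1.} The maps $B,F:H\times H\to H$ are bounded, and for some $\alpha,\beta,\gamma\in(0,1]$,
\begin{align*}
|B(z,w)-B(z',w')|&\le C(|z-z'|^\alpha+|w-w'|^\beta),\\
|F(z,w)-F(z',w')|&\le C|z-z'|^\gamma+L_F|w-w'|.
\end{align*}
We put $\eta:=\alpha\wedge(\beta\gamma)$.

\medskip\noindent\textbf{A2.} The operator $A$ is self-adjoint, and $Ae_k=-\lambda_ke_k$ for an orthonormal basis $(e_k)$, where $0<\lambda_k\uparrow\infty$.

\medskip\noindent\textbf{A3.} For some $\zeta\in(0,1)$, $\sum_k\lambda_k^{\zeta-1}<\infty$.

\medskip\noindent\textbf{A4.} For some $\theta\in(0,1)$ and all $T>0$,
\begin{gather}
\int_0^T\Big(r^{-\theta}\|S_r\sqrt{Q_1}\|_{HS}^2+\|(-A)^{\theta/2}S_r\sqrt{Q_1}\|_{HS}^2\Big)dr<\infty,\label{A4a}\\
\int_0^\infty\|S_r\sqrt{Q_2}\|_{HS}^2\,dr<\infty.\label{A4b}
\end{gather}

\noindent\textbf{A5.} For $i=1,2$ and $t>0$, the operator $Q_i(t):=\int_0^tS_rQ_iS_r\,dr$ has finite trace, and $\Lambda_i(t):=Q_i(t)^{-1/2}S_t$ is well defined and bounded. There are $\kappa_1\ge\max\{\alpha\wedge\beta\wedge\gamma,1-\eta\}$ and $\kappa_2\in(0,1/2)$ such that, for all $\lambda>0$,
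\[
\int_0^\infty e^{-\lambda t}\|\Lambda_i(t)\|^{1+\kappa_1}dt<\infty,\qquad
\int_0^\infty e^{-\lambda t}\|(-A)^{\kappa_2}\Lambda_1(t)\|\,dt<\infty.
\]

\noindent\textbf{A6.} $\nu:=\lambda_1-L_F>0$.

\medskip
Since $2-\eta\le1+\kappa_1$, assumption A5 gives
\begin{equation}\label{Lam}
\int_0^T\|\Lambda_i(t)\|^{2-\eta}\,dt<\infty,\qquad i=1,2,\quad T>0.
\end{equation}
By A3, condition \eqref{A4a} holds with exponent $\zeta$ for every bounded covariance, in particular for $Q_2$. Condition \eqref{A4a} implies that the stochastic convolution has a continuous version \cite[Section 5.3]{DZ}. By a solution we always mean a continuous adapted mild solution.

\subsection{Main result}

For $z,w\in H$, let $Y^{z,w}$ be the solution of the frozen equation
\begin{equation}\label{frozen}
dY_t=[AY_t+F(z,Y_t)]\,dt+\sqrt{Q_2}\,dW^2_t,\qquad Y_0=w,
\end{equation}
which is well posed because $F(z,\cdot)$ is Lipschitz. It has a unique invariant probability measure $\mu^z$ (Lemma \ref{erg}). The averaged equation is
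\begin{equation}\label{avg}
d\bar X_t=[A\bar X_t+\bar B(\bar X_t)]\,dt+\sqrt{Q_1}\,dW^1_t,\quad \bar X_0=x,\qquad
\bar B(z):=\int_HB(z,w)\,\mu^z(dw).
\end{equation}

\begin{theorem}\label{main}
Suppose that A1--A6 hold, and let $x,y\in H$. Then \eqref{sys} and \eqref{avg} have unique solutions, and for every $T>0$ and $p\ge1$,
\begin{equation}\label{conv}
\lim_{\eps\to0}\E\Big(\sup_{t\in[0,T]}|X^\eps_t-\bar X_t|^p\Big)=0.
\end{equation}
If $p\ge2$ and $0<a<\theta\eta$, the expectation is at most $C_{a,p}\,\eps^a$.
\end{theorem}

\begin{remark}
The limit \eqref{conv} is the main theorem of \cite{SXX}, whose proof gives the exponent $\theta\eta/(1+\theta\eta)$. We never use the condition involving $\kappa_2$.
\end{remark}

\subsection{Idea of proof}

Fix $T>0$. For a bounded progressively measurable $H$-valued process $f$ and $t\le T$, put
\[
I_{u,v}(f):=\int_u^vS_{v-r}f_r\,dr,\qquad
[f]_t:=\sup_{0\le u<v\le t}\frac{\|I_{u,v}(f)\|_2}{\sqrt{v-u}}.
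\]
The seminorm $[f]_t$ is small whenever $f_r$ has a small conditional mean given the past up to time $r-h$, for a short lag $h$. We use this fact twice.

First, ergodicity of the fast motion makes the conditional mean of $B(X^\eps_r,Y^\eps_r)-\bar B(X^\eps_r)$ small when $h\gg\eps$. So $X^\eps$ solves \eqref{avg} up to an error that is small in $[\,\cdot\,]_T$.

Second, \eqref{avg} is stable under such errors. To see this, we approximate $\bar B(X_r)$ by the prediction that the Ornstein--Uhlenbeck process would make from time $r-h$. This prediction is a Lipschitz function of $X_{r-h}$. The difference between the predictions with lags $h$ and $2h$ is almost centred, so these corrections can be summed over dyadic $h$, and Gronwall's lemma applies.

\section{Proof of main result}\label{sec:proof}

Subsections 3.1 and 3.2 collect elementary estimates. Stability is proved in Subsection 3.3, the averaging error is estimated in Subsection 3.4, and Subsection 3.5 combines the two. Throughout, A1--A6 hold and $x,y,T$ are fixed. The processes $f,\phi,\phi'$ are bounded and progressively measurable, and we write
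\[
X^\phi_t:=S_tx+I_{0,t}(\phi)+\int_0^tS_{t-r}\sqrt{Q_1}\,dW^1_r.
\]

\subsection{Some a-priori estimates}

Since $\|S_t\|\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
[f]_t^2\le\int_0^t\|f_r\|_2^2\,dr.
\end{equation}

\begin{lemma}\label{basic}
For $h>0$, $t\le T$ and every integer $n\ge0$,
\begin{gather}
[f]_t\le\sqrt{2h}\,\sup_{r\le t}\|f_r\|_2+\Big(\int_0^t\|\E_{(r-h)^+}f_r\|_2^2\,dr\Big)^{1/2},\label{lag}\\
\Big\|\sup_{s\le T}|I_{0,s}(f)|\Big\|_2\le(n+1)\sqrt T\,[f]_T+2^{-n}T\|f\|_\infty.\label{max}
\end{gather}
\end{lemma}

\begin{proof}
Let $m_r=f_r-\E_{(r-h)^+}f_r$, so that $\|m_r\|_2\le\|f_r\|_2$. If $r\ge r'+h$, conditioning on $\F_{r-h}$ shows that $\E\langle S_{v-r}m_r,S_{v-r'}m_{r'}\rangle=0$. Expanding the square, we get
\[
\|I_{u,v}(m)\|_2^2\le2h(v-u)\sup_{r\le t}\|f_r\|_2^2,\qquad u<v\le t.
\]
Together with \eqref{CS} for $f-m$, this proves \eqref{lag}.

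For \eqref{max}, let $s_j$ be the largest multiple of $2^{-j}T$ not exceeding $s$, and let $s_{-1}=0$. Then
\[
|I_{0,s}(f)|\le\sum_{j=0}^n|I_{s_{j-1},s_j}(f)|+2^{-n}T\|f\|_\infty.
\]
Each $[s_{j-1},s_j]$ is a point or one of the $2^j$ dyadic intervals of length $2^{-j}T$. The maximum of $|I_{u,v}(f)|^2$ over these intervals is at most their sum, whose expectation is at most $T[f]_T^2$.
\end{proof}

\begin{lemma}\label{incr}
For $0<u\le v\le T$, we have $\|X^\phi_v-X^\phi_u\|_2\le C\big((v-u)/u\big)^{\theta/2}$, where $C$ depends on $\phi$ only through $\|\phi\|_\infty$.
\end{lemma}

\begin{proof}
The bound $\|(-A)^{\theta/2}S_r\|\le Cr^{-\theta/2}$ and \eqref{A4a} give $\|(-A)^{\theta/2}X^\phi_u\|_2\le Cu^{-\theta/2}$. Write
\[
X^\phi_v-X^\phi_u=(S_{v-u}X^\phi_u-X^\phi_u)+I_{u,v}(\phi)+\int_u^vS_{v-r}\sqrt{Q_1}\,dW^1_r.
\]
For the first term use $|S_hz-z|\le h^{\theta/2}|(-A)^{\theta/2}z|$. The other two have $L^2$ norm at most $C(v-u)^{\theta/2}$, by the boundedness of $\phi$ and by \eqref{A4a}.
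\end{proof}

\subsection{The frozen equation and its ergodicity}

\begin{lemma}\label{comp}
Let $\chi,\chi'$ be continuous adapted processes and $W$ a cylindrical Wiener process. Let $Y$ solve $dY_t=[AY_t+F(\chi_t,Y_t)]\,dt+\sqrt{Q_2}\,dW_t$, and let $Y'$ solve the same equation with $\chi'$ in place of $\chi$. Then for all $t\ge0$,
\begin{gather}
\|Y_t\|_2\le\|Y_0\|_2+C,\label{mom}\\
|Y_t-Y'_t|\le e^{-\nu t}|Y_0-Y'_0|+C\int_0^te^{-\nu(t-s)}|\chi_s-\chi'_s|^\gamma\,ds.\label{contr}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from the mild formula, using $\|S_t\|\le e^{-\lambda_1t}$, the boundedness of $F$ and \eqref{A4b}. The function $\psi(t)=e^{\lambda_1t}|Y_t-Y'_t|$ satisfies
\[
\psi(t)\le\psi(0)+\int_0^t\big(L_F\psi(s)+Ce^{\lambda_1s}|\chi_s-\chi'_s|^\gamma\big)\,ds,
\]
and Gronwall's lemma gives the second.
\end{proof}

\begin{lemma}\label{erg}
Equation \eqref{frozen} has a unique invariant probability measure $\mu^z$, and
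\begin{equation}\label{mix}
|\E B(z,Y^{z,w}_t)-\bar B(z)|\le C(1+|w|)e^{-\nu\beta t},\qquad z,w\in H,\quad t\ge0.
\end{equation}
Moreover, $\bar B$ is bounded and $\eta$-H\"older continuous.
\end{lemma}

\begin{proof}
By Lemma \ref{comp}, the time-$t$ transition operator acts on the probability measures with finite first moment, and it contracts their $1$-Wasserstein distance by the factor $e^{-\nu t}$. This metric space is complete and the operators commute, so they have a common fixed point $\mu^z$. The law of $Y_t^{z,w}$ converges to $\mu^z$ for every $w$. Hence there is no other invariant probability measure, and $\int|w'|\,\mu^z(dw')\le C$ by \eqref{mom}. By invariance and \eqref{contr}, the left side of \eqref{mix} is at most
\[
\int_H\E|B(z,Y^{z,w}_t)-B(z,Y^{z,w'}_t)|\,\mu^z(dw')\le Ce^{-\nu\beta t}\int_H|w-w'|^\beta\mu^z(dw'),
\]
which proves \eqref{mix}. Finally, \eqref{contr} gives
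\[
|B(z,Y^{z,0}_t)-B(z',Y^{z',0}_t)|\le C(|z-z'|^\alpha+|z-z'|^{\beta\gamma}).
\]
Take expectations and let $t\to\infty$. Since $\bar B$ is bounded, it is $\eta$-H\"older.
\end{proof}

\subsection{Averaged equation and stability}\label{sec:stab}

Let $b:H\to H$ be bounded, with $|b(z)-b(z')|\le K|z-z'|^\eta$. Constants in this subsection may depend on $b$. Let
\[
P_hg(z):=\E\,g\Big(S_hz+\int_0^hS_{h-r}\sqrt{Q_1}\,dW^1_r\Big)
\]
be the Ornstein--Uhlenbeck semigroup, and put
\[
b_h:=P_hb,\qquad \ell_h:=1\vee\inf_{0<t\le h/2}\|\Lambda_1(t)\|,\qquad
\omega(h):=\sqrt h\,\ell_h^{1-\eta}+h\,\ell_h^{2-\eta}.
\]

\begin{lemma}\label{smooth}
We have $\sum_{n\ge0}\omega(2^{-n})<\infty$. For $h>0$ and $z,z',k\in H$,
\begin{gather}
|b_h(z)-b_h(z')|\le2K\ell_h^{1-\eta}|z-z'|,\label{two}\\
|b_h(z+k)-b_h(z)-b_h(z'+k)+b_h(z')|\le2K\ell_h^{2-\eta}|k|\,|z-z'|.\label{four}
\end{gather}
\end{lemma}

\begin{proof}
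The function $\ell_h$ is non-increasing, and $\int_0^1\ell_h^{2-\eta}dh<\infty$ by \eqref{Lam}. So $h\ell_h^{2-\eta}$ is summable over $h=2^{-n}$. In particular it is bounded along this sequence, which gives $\sqrt h\,\ell_h^{1-\eta}\le Ch^{\eta/(4-2\eta)}$. This is summable too.

By the Cameron--Martin formula \cite[Chapter 2]{DZ}, the Gaussian measure $N(S_tz,Q_1(t))$ has density $e^{\sigma Z-\sigma^2/2}$ with respect to $N(S_tz',Q_1(t))$. Here $\sigma=|\Lambda_1(t)(z-z')|$, and $Z$ is standard normal under the second measure. Also
\[
\E|e^{\sigma Z-\sigma^2/2}-1|\le\int_0^\sigma\E\big[|Z-s|e^{sZ-s^2/2}\big]\,ds=\sigma\,\E|Z|\le\sigma.
\]
Thus $\Lip(P_tg)\le\|\Lambda_1(t)\|\,\|g\|_\infty$ for bounded measurable $g$, real or $H$-valued. The semigroup increases neither $\|\cdot\|_\infty$ nor $\Lip$, so
\begin{equation}\label{SF}
\Lip(P_{h/2}g)\le\ell_h\|g\|_\infty.
\end{equation}

For a unit vector $e$, let $g=\langle b,e\rangle$ and $\tilde g(z)=\inf_w\{g(w)+K\ell_h^{1-\eta}|z-w|\}$. The inequality $d^\eta\le\ell_h^{-\eta}+\ell_h^{1-\eta}d$ for $d\ge0$ shows that $0\le g-\tilde g\le K\ell_h^{-\eta}$, and clearly $\Lip(\tilde g)\le K\ell_h^{1-\eta}$. Applying \eqref{SF} to $g-\tilde g$ and taking the supremum over $e$, we obtain $\Lip(b_{h/2})\le2K\ell_h^{1-\eta}$. This implies \eqref{two}. For \eqref{four}, note that
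\[
b_h(\cdot+k)-b_h=P_{h/2}\big(b_{h/2}(\cdot+S_{h/2}k)-b_{h/2}\big).
\]
The function in brackets is bounded by $2K\ell_h^{1-\eta}|k|$, so \eqref{SF} applies again.
\end{proof}

The next proposition takes the place of Zvonkin's transformation.

\begin{proposition}\label{stab}
If $\|\phi\|_\infty,\|\phi'\|_\infty\le M$, then, with $C$ depending also on $M$,
\[
[\phi-\phi']_T\le C\big([\phi-b(X^\phi)]_T+[\phi'-b(X^{\phi'})]_T\big).
\]
\end{proposition}

\begin{proof}
Write $X=X^\phi$, $X'=X^{\phi'}$ and $N(t)=[\phi-\phi']_t$. The function $N$ is bounded and non-decreasing, and $\|X_t-X'_t\|_2\le\sqrt T\,N(t)$. Define
\[
G^h_r:=b_h(X_{(r-h)^+})-b_h(X'_{(r-h)^+}).
\]
By \eqref{two},
\begin{equation}\label{G}
\|G^h_r\|_2\le C\ell_h^{1-\eta}N(r).
\end{equation}

\smallskip\noindent\textbf{Step 1:} We show that
\begin{equation}\label{scale}
[G^h-G^{2h}]_t\le C\omega(h)N(t).
\end{equation}
Fix $r\le t$, and let $u=(r-2h)^+$ and $v=(r-h)^+$. Put $J=I_{u,v}(\phi)$ and
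\[
\xi:=X_v-J=S_{v-u}X_u+\int_u^vS_{v-s}\sqrt{Q_1}\,dW^1_s.
\]
Define $J'$ and $\xi'$ in the same way from $\phi'$. Then $G^{2h}_r=\E_u[b_h(\xi)-b_h(\xi')]$. Indeed, for $r\ge2h$ this is the identity $b_{2h}=P_hb_h$, and for $r<2h$ both sides vanish because $u=0$ and $X_0=X'_0$. Therefore
\[
\E_u(G^h_r-G^{2h}_r)=\E_u\big[b_h(\xi+J)-b_h(\xi)-b_h(\xi'+J')+b_h(\xi')\big].
\]
Add and subtract $b_h(\xi'+J)$. By \eqref{four} and \eqref{two}, the expression in brackets has norm at most
\[
2K\ell_h^{2-\eta}|J|\,|\xi-\xi'|+2K\ell_h^{1-\eta}|J-J'|.
\]
Now $|J|\le Mh$, $|\xi-\xi'|\le|X_u-X'_u|$ and $\|J-J'\|_2\le\sqrt h\,N(t)$. Hence
\[
\|\E_u(G^h_r-G^{2h}_r)\|_2\le C\omega(h)N(t).
\]
Also $\|G^h_r-G^{2h}_r\|_2\le C\ell_h^{1-\eta}N(t)$, by \eqref{G} and $\ell_{2h}\le\ell_h$. So \eqref{lag} with lag $2h$ gives \eqref{scale}.

\smallskip\noindent\textbf{Step 2:} We sum over the scales. As $h\to0$, $G^h_r$ converges boundedly to $b(X_r)-b(X'_r)$, by the continuity of $b$ and of the paths. Thus, for every $m$,
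\[
[b(X)-b(X')]_t\le[G^{2^{-m}}]_t+CN(t)\sum_{n>m}\omega(2^{-n}).
\]
By Lemma \ref{smooth}, we can fix $m$ so that the last term is at most $N(t)/2$. Let $\delta=[\phi-b(X)]_T+[\phi'-b(X')]_T$. The triangle inequality, \eqref{CS} and \eqref{G} give
\[
N(t)\le\delta+C\Big(\int_0^tN(r)^2\,dr\Big)^{1/2}+\frac12N(t).
\]
Absorb the last term, square, and apply Gronwall's lemma to get $N(T)\le C\delta$.
\end{proof}

\begin{lemma}\label{wp}
Equations \eqref{avg} and \eqref{sys} have unique solutions.
\end{lemma}

\begin{proof}
Consider the equation $X=X^{b(X)}$. Uniqueness is immediate from Proposition \ref{stab}. For existence, define $X^k=X^{\phi^k}$ with $\phi^k_r=b(X^k_{(r-1/k)^+})$, successively on intervals of length $1/k$. By Lemma \ref{incr} and bounded convergence, $\phi^k-b(X^k)\to0$ in $L^2([0,T]\times\Omega)$. By \eqref{CS}, Proposition \ref{stab} and \eqref{max}, the sequence $(X^k)$ is Cauchy in $L^2(\Omega;C([0,T];H))$, and its limit is a solution. Taking $b=\bar B$ settles \eqref{avg}.

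This argument uses only A2, \eqref{A4a} and \eqref{Lam} for the pair $(A,Q_1)$. For fixed $\eps$, the same properties hold on $H\times H$ for the pair $\diag(A,A/\eps)$, $\diag(Q_1,Q_2/\eps)$. Indeed, \eqref{A4a} holds with exponent $\zeta$, and $\Lambda_1(t)$ is replaced by $\diag(\Lambda_1(t),\Lambda_2(t/\eps))$. The drift $(B,F/\eps)$ is bounded and $\eta$-H\"older, so the argument also settles \eqref{sys}.
\end{proof}

\subsection{The averaging error}

Put $f^\eps_r:=B(X^\eps_r,Y^\eps_r)-\bar B(X^\eps_r)$.

\begin{lemma}\label{err}
For all $h\in(0,1]$, we have $[f^\eps]_T\le C\big(h^{\theta\eta/2}+e^{-\nu\beta h/\eps}\big)$.
\end{lemma}

\begin{proof}
Fix $r\in(h,T]$ and let $u=r-h$. The process $s\mapsto Y^\eps_{u+\eps s}$ solves the equation of Lemma \ref{comp} with $\chi_s=X^\eps_{u+\eps s}$. Its noise $W_s=\eps^{-1/2}(W^2_{u+\eps s}-W^2_u)$ is independent of $\F_u$. Let $\hat Y$ solve that equation with the same noise and initial value, and with $\chi$ frozen at $X^\eps_u$. Set
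\[
\hat f:=B(X^\eps_u,\hat Y_{h/\eps})-\bar B(X^\eps_u).
\]
Given $\F_u$, the process $\hat Y$ has the law of $Y^{z,w}$ with $(z,w)=(X^\eps_u,Y^\eps_u)$. Moreover, $\|Y^\eps_u\|_2\le|y|+C$ by \eqref{mom} and the same rescaling of time. So \eqref{mix} gives $\|\E_u\hat f\|_2\le Ce^{-\nu\beta h/\eps}$.

Let $\rho=\sup_{u\le s\le r}\|X^\eps_s-X^\eps_u\|_2$. By \eqref{contr} and the inequalities of Minkowski and Jensen, $\|Y^\eps_r-\hat Y_{h/\eps}\|_2\le C\rho^\gamma$. Since $B$ and $\bar B$ are bounded and H\"older,
\[
\|f^\eps_r-\hat f\|_2\le C\min\{1,\rho^\alpha+\rho^{\beta\gamma}+\rho^\eta\}\le C\rho^\eta.
\]
Lemma \ref{incr} bounds $\rho$ by $C(h/u)^{\theta/2}$, and so
\[
\|\E_{r-h}f^\eps_r\|_2\le C\Big(\frac h{r-h}\Big)^{\theta\eta/2}+Ce^{-\nu\beta h/\eps}.
\]
Insert this in \eqref{lag}, using $|f^\eps_r|\le2\|B\|_\infty$ for $r\le h$ and for the first term there. Since $\theta\eta<1$, the singularity at $r=h$ is square integrable and $\sqrt h\le h^{\theta\eta/2}$. The claim follows.
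\end{proof}

\subsection{Proof of Theorem \ref{main}}

Existence and uniqueness are in Lemma \ref{wp}. We have $X^\eps=X^\phi$ and $\bar X=X^{\phi'}$, where $\phi=B(X^\eps,Y^\eps)$ and $\phi'=\bar B(\bar X)$ are bounded by $\|B\|_\infty$. Fix $q\in(0,1)$ with $q\theta\eta>a$. Proposition \ref{stab} with $b=\bar B$ and Lemma \ref{err} with $h=\eps^q$ give
\[
[\phi-\phi']_T\le C[f^\eps]_T\le C_q\,\eps^{q\theta\eta/2}.
\]
Since $X^\eps_t-\bar X_t=I_{0,t}(\phi-\phi')$, inequality \eqref{max} with $\eps/2<2^{-n}\le\eps$ yields
\[
\E\Big(\sup_{t\le T}|X^\eps_t-\bar X_t|^2\Big)\le C_q(1+|\log\eps|)^2\eps^{q\theta\eta}\le C_a\,\eps^a.
\]
The case $p>2$ follows because $|X^\eps_t-\bar X_t|\le2T\|B\|_\infty$, and the case $p<2$ follows from Jensen's inequality. \qed

\section{Application to example}\label{sec:ex}

We return to the system of stochastic heat equations considered in \cite[Section 4]{SXX}. Let $H=L^2(0,\pi)$, and let $A$ be the Dirichlet Laplacian, so that $\lambda_k=k^2$. Take $Q_i=(-A)^{-r_i}$ with $r_i\in(0,1/7)$, and define, pointwise on $(0,\pi)$,
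\[
B(z,w)=\sin\big(\sqrt{|z|}+\sqrt{|w|}\big),\qquad F(z,w)=\tfrac12\cos\big(\sqrt{|z|}+|w|\big).
\]
Then A1 holds with $\alpha=\beta=\gamma=L_F=1/2$, so $\eta=1/4$. Assumptions A2 and A6 are clear, and A3 holds for $\zeta<1/2$. The integral in \eqref{A4a} is at most $C\sum_kk^{2(\theta-1-r_1)}$, and the one in \eqref{A4b} is at most $\sum_kk^{-2-2r_2}$. So A4 holds for every $\theta<r_1+1/2$.

The eigenvalues of $\Lambda_i(t)$ are $\sqrt2\,\lambda_k^{(1+r_i)/2}(e^{2\lambda_kt}-1)^{-1/2}$. Hence $\|(-A)^\kappa\Lambda_i(t)\|\le C_\kappa t^{-\kappa-(1+r_i)/2}$ for $\kappa\ge0$, and A5 holds with $\kappa_1=3/4$ and $\kappa_2=1/4$. Theorem \ref{main} now gives, for all $x,y\in H$ and $p\ge2$,
\[
\E\Big(\sup_{t\le T}|X^\eps_t-\bar X_t|^p\Big)\le C_{a,p}\,\eps^a\qquad\text{whenever }0<a<\frac{1+2r_1}8.
\]

\end{document}
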